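# Mergelyan's theorem for minimal surfaces in ℝ³ on arbitrary Runge compact sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $N$ is a connected open surface with a conformal structure, orientable or not. A compact set $K\subset N$ is *Runge* if $N\setminus K$ has no relatively compact component. On an open Riemann surface, the Mergelyan–Bishop theorem [10] says that every continuous function on a Runge compact set, holomorphic in its interior, is a uniform limit of global holomorphic functions. It needs no further regularity of the set or of the function.

Alarcón and López proved an analogue for conformal minimal immersions into $\mathbb R^3$, in [2] for orientable and in [1] for non-orientable surfaces. It has since been extended to $\mathbb R^n$ [3, 4], to interpolation [5] and to Carleman approximation [6]. Approximation by complete surfaces of finite total curvature was obtained in [7, 8], and in the non-orientable case very recently in [9].

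These results concern *admissible* sets, which are finite unions of compact regions and arcs (locally finite unions in [6]). They also require data of class at least $C^1$ up to the boundary. We shall use the following part of them.

**Theorem A** ([1, 2]; [7, 8, 9]). *A conformal minimal immersion into $\mathbb R^3$, defined near a smoothly bounded Runge compact set $W\subset N$, is a $C^1(W)$-limit of conformal minimal immersions $N\to\mathbb R^3$. If $N$ is a finitely punctured compact conformal surface, it is a uniform limit on $W$ of complete ones with finite total curvature.*

We remove both regularity assumptions and determine the uniform closure exactly. The *order* of a branch point of a conformal harmonic map $X$ is the order of vanishing of $\partial X$.

**Theorem 1.** *Let $K\subset N$ be any Runge compact set. For a map $X:K\to\mathbb R^3$ the following are equivalent.*

1. *$X$ is a uniform limit on $K$ of conformal minimal immersions $N\to\mathbb R^3$.*
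2. *$X$ is continuous, and on each component of $\operatorname{int}K$ it is either constant, or conformal and harmonic with all branch points of even order.*

*If $N$ is a finitely punctured compact conformal surface, the immersions in (1) can be chosen complete and of finite total curvature.*

**Corollary 2.** *Every continuous map $K\to\mathbb R^3$ that is a conformal minimal immersion on $\operatorname{int}K$ is a uniform limit of conformal minimal immersions of $N$. If $\operatorname{int}K=\emptyset$, this holds for every continuous map.*

Thus $K$ may have infinitely many components, fail to be locally connected, or have boundary of positive area. To my knowledge the corollary is new even for $N=\mathbb C$. Uniform convergence is the natural conclusion for continuous data, and it implies smooth convergence on compact subsets of $\operatorname{int}K$.

The Runge hypothesis cannot be dropped, as a catenoid parametrized by an annulus in $\mathbb C$ shows. The parity obstruction in (2) is known; see [14, Lemma C.1]. Our proof uses the spinor representation [12], so we make no claim about $\mathbb R^n$ for $n\ge4$.

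**Outline.** The known proofs approximate the derivative and then integrate. Here the derivative may be unbounded, and the paths of integration may be arbitrarily long. We work instead in the hyperbolic metric of a small neighbourhood of $K$. We cut off the spinor of $X$ far out in finitely many components of $\operatorname{int}K$. Elsewhere we follow the values of $X$ by a sum of localized spinors, called bubbles. These are placed so sparsely that the quadratic cross terms are negligible. Brouwer's theorem then closes the periods.

## 2. Spinors and a reduction

Put
$$Q(\xi)=(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ 2\xi_1\xi_2),\qquad J\xi=(i\bar\xi_2,-i\bar\xi_1).$$
The map $Q$ is a double covering of the punctured null cone by $\mathbb C^2\setminus\{0\}$. We have $|\operatorname{Re}Q(\xi)|=|\xi|^2$, $Q\circ J=\overline Q$ and $J^2=-1$. Also $\operatorname{Re}Q$ is onto $\mathbb R^3$ and is a submersion off $0$. Indeed, a real vector annihilating the image of its differential at $\xi\ne0$ is a multiple of $Q(\xi)$, hence null, hence zero.

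**Proof of (1)⇒(2).** On a disc in $\operatorname{int}K$ the approximating immersions satisfy $2\partial Y_n=Q(a_n)d\zeta$, with $a_n$ holomorphic and locally uniformly bounded. A subsequence converges, so $2\partial X=Q(a)d\zeta$. Since $|Q(a)|=\sqrt2|a|^2$, this form vanishes identically or has only zeros of even order. ∎

From now on assume (2). Fix a complete conformal *background metric* on $N$ and a smoothly bounded domain $M\Subset N$ containing $K$.

Let $V\subset M$ be a union of components of the interior of a Runge compact set. Every relatively compact open set with boundary in $V$ lies in $V$. This has the following standard consequences, which also hold in finite covers.

**(F)** The components of the intersection of $V$ with a coordinate disc are simply connected. Compact sets that are Runge in $V$ are Runge in $N$. The map $H_1(V)\to H_1(M)$ is injective, with coefficients in $\mathbb Z/2$, and in $\mathbb Z$ in the orientable case.

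In particular, only finitely many components of $\operatorname{int}K$ are not simply connected, and they have finite topology. In each of these on which $X$ is nonconstant, take a compact regular neighbourhood of a spine, avoiding the branch points. Let $W$ be their union. By Theorem A, fix a conformal minimal immersion $X_0:N\to\mathbb R^3$ that is $C^1$-close to $X$ on $W$.

Let $\tilde N$ be the orientation double cover, which is disconnected if $N$ is orientable, and let $\mathcal I$ be its antiholomorphic involution. Fix a zero-free holomorphic 1-form $\theta$ on $\tilde N$ with $\mathcal I^*\theta=\bar\theta$. It exists by the Gunning–Narasimhan theorem and its non-orientable version [1, §6]. Define
$$\hat N=\{(p,\xi)\in\tilde N\times\mathbb C^2: Q(\xi)=(2\partial X_0/\theta)(p)\},\qquad \hat{\mathcal I}(p,\xi)=(\mathcal Ip,J\xi).$$
This is a four-sheeted cover of $N$. Tildes and hats also denote preimages of sets.

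A *half-form* over an open set $V\subset N$ is a holomorphic function $k$ on $\hat V$, scalar or vector valued, with $k\circ\hat{\mathcal I}^2=-k$. A *spinor* on $V$ is a holomorphic map $a:\hat V\to\mathbb C^2$ with $a\circ\hat{\mathcal I}=Ja$. Spinors form a real vector space. If $b$ is a $\mathbb C^2$-valued half-form, then
$$b^\natural=b+J^{-1}(b\circ\hat{\mathcal I})$$
is a spinor, and $a^\natural=2a$ for every spinor $a$.

Write $Q(\cdot,\cdot)$ for the polarization of $Q$. For spinors $a,b$, the form
$$[a,b]=\operatorname{Re}\big(Q(a,b)\theta\big)$$
descends to a closed $\mathbb R^3$-valued 1-form on $V$. Put $[a]=[a,a]$. A primitive of $[a]$ is conformal and harmonic, and is an immersion where $a\neq0$. The spinor $a_0(p,\xi)=\xi$ has $[a_0]=dX_0$.

Given a conformal metric, set $|a|=|a|_{\mathbb C^2}|\theta|^{1/2}$, and likewise for half-forms. Then $|[a]|=|a|^2$ and $|[a,b]|\le C|a||b|$.

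**Lemma 3.** *On each component $\Omega$ of $\operatorname{int}K$ where $X$ is nonconstant, $dX=[a]$ for a spinor $a$.*

*Proof.* The zeros of $2\partial X/\theta$ have even order, so its local holomorphic lifts through $Q$ form an unbranched double cover of $\tilde\Omega$. If $\Omega$ is simply connected, choose a lift on one sheet of $\hat\Omega$ and extend it by symmetry. Otherwise take the lift on $\hat W\cap\hat\Omega$ that is close to $a_0$. It has the required symmetry, and it extends to $\hat\Omega$ because $\Omega$ deformation retracts onto $W\cap\Omega$. ∎

The next lemma is a version of period domination; compare [1, 5].

**Lemma 4.** *Let $V$ be connected and as in (F), let $a\not\equiv0$ be a spinor on $V$, and let $Z\subset V$ be finite. There is a spinor $b$ on $N$ with prescribed periods of $[a,b]$ on $V$ and a prescribed value at one lift of each point of $Z$.*

*Proof.* Choose a bouquet of loops $\Gamma\subset V\setminus Z$ onto which $V$ deformation retracts. Since $\operatorname{Re}Q$ is a submersion off $0$, the data are attained by a continuous symmetric map $b$ on $\hat\Gamma\cup\hat Z$. On each loop, use a bump supported where $a\ne0$. The set $\hat\Gamma\cup\hat Z$ is Runge. Approximate $b$ by Mergelyan–Bishop and average over the symmetry. The attainable data thus form a dense subspace of a finite-dimensional space. ∎

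Choose decreasing smoothly bounded open neighbourhoods $U_\nu\Subset M$ of $K$, with $\overline U_\nu$ Runge and $\bigcap\overline U_\nu=K$. Below, $C$ and $c$ are positive constants depending only on $N$, the background metric, $M$, $\theta$ and $X_0$. They may change from line to line.

**Proposition 5.** *Let $0<\varepsilon<1$, and let $G_\nu$ be a component of $U_\nu$ for each $\nu$. Then some $G_\nu$ carries a spinor $S$ such that $[S]=dY$ is exact and $|Y-X|\le C\varepsilon$ on $K\cap G_\nu$.*

**Proof of Theorem 1 from Proposition 5.** For some $\nu$ the conclusion holds on every component $G$ of $U_\nu$. Otherwise a sequence of bad components would contradict the proposition. If $S\equiv0$, replace it by a small multiple of $a_0$.

Let $Z$ be the finite set of zeros of $S$ in a compact neighbourhood of $K\cap G$. Take a finite-dimensional space of spinors $b$ that realizes all data in Lemma 4 for $a=S$. Near $0$, those $b$ with $[S+b]$ exact form a manifold. Evaluation at points near $Z$ is a submersion from this manifold to $\mathbb C^2$. Since $2<4$, Sard's theorem gives arbitrarily small such $b$ with $S+b$ zero-free near $K\cap G$.

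We obtain a conformal minimal immersion near $K$, within $C\varepsilon$ of $X$ on $K$. Apply Theorem A on a smaller $\overline U_{\nu'}$. ∎

The rest of the paper proves Proposition 5.

## 3. Bubbles

Let $G$ be a component of some $U_\nu$. Norms, areas and the distance $d$ now refer to its complete metric of curvature $-1$. Let $s(w)$ be the background distance from $w$ to $\partial G$.

**Lemma 6.**

(a) *The injectivity radius of $G$ is bounded below by a constant $2\rho\in(0,1)$ independent of $G$. The hyperbolic length element is uniformly comparable to the background one divided by $s$. Hence $\log s$ is $C$-Lipschitz and $\int_Gs^2\,dA\le C$. The same holds for components of $\operatorname{int}K$.*

(b) *The Green functions of a component $G'$ of $\tilde G$ satisfy $g_z(w)\le Ce^{-cd(z,w)}$ when $d(z,w)\ge\rho$. Their means over balls of radius $\rho$ are at most $C$.*

(c) *For $z\in G'$ there is a zero-free scalar half-form $k_z$ on $G'$ with*
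$$c\,|dg_z|e^{-g_z}\le|k_z|^2\le Ce^{-cd(z,\cdot)}.$$
*Suppose that $s(z)\to0$, with $G$ allowed to vary. In a uniformizing coordinate $\zeta\in\mathbb D$ centred at $z$, and after multiplying $k_z$ by unimodular constants, $k_z^2\theta\to d\zeta$ locally uniformly.*

*Proof.* (a) Let $\pi:\mathbb D\to G$ be a universal covering. Apply the Schwarz lemma in a fixed hyperbolic neighbourhood of $\overline M$. It shows that $\pi$ maps a fixed disc $r_0\mathbb D$ into one of finitely many fixed coordinate discs. By (F), $\pi$ is injective on $r_0\mathbb D$. Koebe's theorem gives $s(\pi(0))\ge c|\pi'(0)|$, and the Schwarz lemma for an inscribed disc gives the reverse inequality.

(b) Choose smooth functions $\chi_l$ supported in finitely many fixed coordinate discs, with $\sum\chi_l^2=1$ on $\tilde M$. By (F), $G'$ meets these discs in simply connected domains. Their hyperbolic metrics dominate that of $G'$ and have bottom of the spectrum $1/4$. So for $f\in C_c^\infty(G')$,
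$$\int f^2dA\le4\sum_l\int|\nabla(\chi_lf)|^2dA\le C\int|\nabla f|^2dA.$$
The last step uses conformal invariance of the Dirichlet integral and the Poincaré inequality on $\tilde M$.

We now use Agmon's argument. Let $\varphi$ be the indicator of $B(z,\rho)$ divided by its area, and let $v$ be its Green potential. For bounded Lipschitz $\psi$,
$$\int|\nabla(e^\psi v)|^2-\int|\nabla\psi|^2e^{2\psi}v^2=2\pi\int e^{2\psi}v\varphi.$$
Take $\psi=c\min(d(z,\cdot),L)$ with $c$ small, and let $L\to\infty$. This gives $\|e^{cd(z,\cdot)}v\|_{L^2}\le C$, and interior estimates give $v\le Ce^{-cd(z,\cdot)}$. Finally, $v(w)$ is the mean of $g_w$ over $B(z,\rho)$, and it equals $g_z(w)$ when $d(z,w)\ge\rho$.

(c) The function $g=g_z$ has $b_1(G')\le C$ critical points $p_l$, counted with multiplicity. We divide them out, as in Widom's theory of Hardy spaces, by putting
$$h=|dg|\exp\Big(-g+\sum_l g_{p_l}\Big).$$
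Locally $h$ is the norm of a zero-free holomorphic 1-form, so $\Delta\log h=-1$. Since $e^{-g}$ is locally the modulus of a holomorphic map to $\mathbb D$, Schwarz–Pick on the universal cover gives $|dg|e^{-g}\le\min(1,g)$. Averaging $\log h$ over a ball of radius $\rho$ and using (b), we get $h\le Ce^{-cd(z,\cdot)}$.

The function $(h/|\theta|)^{1/2}$ is the modulus of a multivalued holomorphic function with unitary monodromy. By (F), every unitary character of $H_1(G';\mathbb Z)$ extends to $H_1(\tilde M;\mathbb Z)$. Fix harmonic functions near the closure of $\tilde M$ whose conjugate periods are dual to a homology basis. A combination $u$ of these, with bounded coefficients, corrects the monodromy to that of a half-form. Normalize it by $u(z)=0$. We get $k_z$ with $|k_z|^2=he^{2u}$, where $u$ is uniformly bounded in the background $C^1$ norm. Both inequalities follow.

If $s(z)\to0$, balls of any fixed radius about $z$ shrink in the background metric. By (F), the injectivity radius of $G$ at $z$ tends to infinity. By (b) and the maximum principle, $g+\log|\zeta|\to0$ locally uniformly. Hence $d(z,p_l)\to\infty$, and $g_{p_l}$ and $u$ tend to $0$ locally uniformly. Thus $|k_z^2\theta/d\zeta|\to1$, which proves the last assertion. ∎

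We extend $k_z$ by zero to the other component of $\tilde G$, if there is one.

**Lemma 7 (bubbles).** *There are constants $\eta_*,c_0\in(0,1)$ with the following property. Let $s(z)\le\eta_*$, and let $\sigma$ be a minimizing geodesic segment through $z$ that extends at least $1/\eta_*$ on both sides. For every $v\in\mathbb R^3$ there is a spinor $b$ on $G$ with*
$$\int_\sigma[b]=v,\qquad |b|\le C|v|^{1/2}e^{-cd(z,\cdot)}.$$
*For $v_0\neq0$, it can be chosen to depend continuously on $v$ in the ball $|v-v_0|\le c_0|v_0|$.*

*Proof.* Take $b=(k_{\tilde z}\xi)^\natural$, where $\tilde z$ is a lift of $z$ and $\xi\in\mathbb C^2$. As $\eta_*\to0$ we have $d(\tilde z,\mathcal I\tilde z)\to\infty$. By Lemma 6(c) and dominated convergence, the real quadratic map $\xi\mapsto\int_\sigma[b]$ tends to $\operatorname{Re}\big(Q(\xi)\int_{-1}^1d\zeta\big)=2\operatorname{Re}Q(\xi)$.

For small $\eta_*$, the inverse function theorem therefore gives uniformly bounded continuous right inverses on balls of a fixed radius $c_0$ about all unit vectors. Homogeneity finishes the proof. ∎

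We call $z$ the *centre* of the bubble and $v$ its *increment*.

A *test path* is a minimizing geodesic segment or a path of length at most $1$. For a test path $\gamma$, the triangle inequality gives
$$\int_\gamma e^{-cd(z,\cdot)}\le Ce^{-cd(z,\gamma)/3}.\tag{1}$$
The same bound holds for sums over $1$-separated points of a minimizing geodesic.

Fix $\varepsilon$ and a smooth map $T:N\to\mathbb R^3$ with $|T-X|<\varepsilon$ on $K$. Then $|dT|\le C_Ts$ on $G$, where constants $C_T$ may also depend on $T$. We only use numbers $\eta\le\eta_*$ with $C_T\eta\le1$.

A *track with parameter $\eta$* is a unit speed minimizing geodesic $\sigma:[p,q]\to G$ on which $s\le\eta^2$. A set $A$ is *far from* $\sigma$ if
$$d(\sigma(t),A)\ge\min(t-p,q-t)-3\quad\text{for all }t.$$

Put $t_0=p$, and define $t_i$ by $\int_{t_{i-1}}^{t_i}s\circ\sigma=\eta$ for as long as $t_i\le q-1/\eta$. The gaps $t_i-t_{i-1}$ are at least $1/\eta$. For $i\ge1$, place at $\sigma(t_i)$ a bubble $b_i$ with increment $v_i=T(\sigma(t_i))-T(\sigma(t_{i-1}))$. Then $|v_i|\le C_T\eta$. The form $\alpha_\sigma=\sum[b_i]$ and the times $t_i$ have the following properties.

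- **(T1)** $\left|\int_{\sigma[p,t]}\alpha_\sigma-T(\sigma(t))+T(\sigma(p))\right|\le C_T\eta$.
- **(T2)** $|\alpha_\sigma|\le C_T\eta\,e^{-cd(\cdot,\sigma)}$.
- **(T3)** $\int_\gamma|\alpha_\sigma|\le Ce^{-c/\eta}$ for every test path $\gamma$ far from $\sigma$.
- **(T4)** $\sum_{i\ne j}e^{-c|t_i-t_j|}\le C\eta^{-2}e^{-c/(2\eta)}$ for each fixed $c$.

For (T1), the integral of $[b_i]$ over $\sigma[p,t]$ differs from $v_i\mathbf 1_{\{t_i\le t\}}$ by at most $C|v_i|e^{-c|t-t_i|}$, and the increments telescope. Properties (T2) and (T3) follow from (1). For (T4), Lemma 6(a) gives $\int_\sigma s^2\le C$, so $\sum(t_i-t_{i-1})^{-1}\le C\eta^{-2}$ by Cauchy–Schwarz. The sum in (T4) is at most $C\sum e^{-c(t_i-t_{i-1})}$, and the bound follows.

## 4. The shape of small neighbourhoods

Now let $G=G_\nu$ be as in Proposition 5. We shall choose $\eta$ small, pass to a subsequence, choose a radius $R$ large, and finally take $\nu$ large. We use the following notation.

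- $o_\eta(1)$ tends to $0$ with $\eta$, uniformly in all later choices.
- $C_\eta$ may depend on $T$, $\eta$ and the subsequence, but not on $R$ or $\nu$.
- $o_R(1)$ is a quantity whose upper limit in absolute value, as $\nu\to\infty$, tends to $0$ as $R\to\infty$.

Let $K_\eta$ be the compact set of points at background distance at least $\eta^2/2$ from $N\setminus K$. For large $\nu$ we have $s\le\eta^2$ on $G\setminus K_\eta$. By comparing areas, at most $C\eta^{-4}$ components of $\operatorname{int}K$ meet $K_\eta$. Fix a point in each of them.

**Half-planes.** Through each fixed point that lies in $G$, draw a complete geodesic with both ends on $\partial G$. This is possible because the limit set of the covering group is nowhere dense. Mark these ends, and mark three more points on each boundary circle.

The geodesics homotopic to the arcs between consecutive marked points cut off at most $C\eta^{-4}$ disjoint embedded hyperbolic half-planes. What remains is a convex surface $\Sigma$ with geodesic boundary, containing the fixed points that lie in $G$. By Gauss–Bonnet, its area is at most $C\eta^{-4}$.

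On each half-plane use Fermi coordinates $(x,y)\in\mathbb R\times[0,\infty)$, in which the metric is $dy^2+\cosh^2y\,dx^2$. Vertical projection is a $1$-Lipschitz deformation retraction $G\to\Sigma$, and $y=d(\cdot,\Sigma)$.

**Strips and pieces.** Apply the thick–thin decomposition [13] to the double of $\Sigma$, with a small constant below $\rho$. The surface $\Sigma$ contains no closed geodesic that short, and $\partial\Sigma$ has no closed component. So every thin collar or cusp is symmetric, and is the double of a *strip* in $\Sigma$. A strip has metric
$$dt^2+f(t)^2d\vartheta^2,\qquad 0\le\vartheta\le1,\quad f\le1,$$
with both long sides in $\partial\Sigma$. There are at most $C\eta^{-4}$ strips. The complementary parts have number and intrinsic diameters bounded in terms of $\eta$.

If a fixed point lies in a strip, cut the strip there and count that cross-section as a complementary part. Pass to a subsequence on which the combinatorics is constant and each strip has length that is bounded, tends to infinity, or is infinite. Absorb the bounded strips into the complementary parts.

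The resulting *pieces* $P_i$ have intrinsic diameter at most $C_\eta$, and their mutual distances tend to infinity. Cut each remaining finite strip at its middle into two *arms*. An infinite strip is a single arm. Parametrize each arm by $t\in[0,\ell]$, starting at its piece, so that $\ell\to\infty$ or $\ell=\infty$.

Put $d_i=d(\cdot,P_i)$, $r=\min_id_i$ and $L_i=\{d_i\le R\}$. On an arm $r=t$, so its sides are minimizing geodesics. In a half-plane,
$$r(x,0)+y-2\le r(x,y)\le r(x,0)+y,\tag{2}$$
because the distance within the half-plane from $(x',0)$ to $(x,y)$ is at least $|x-x'|+y-\log4$. Also $r\le C_\eta$ on $K_\eta\cap G$. Thus, for large $R$ and $\nu$,
$$s\le\eta^2\quad\text{on }\{r\ge R-2\}.\tag{3}$$

**Limits of pieces.** Choose $o_{i,\nu}\in P_i$, and assume that $o_{i,\nu}\to o_i\in K$. If $o_i\notin\operatorname{int}K$, then $s(o_{i,\nu})\to0$, so the background diameter of $L_i$ tends to $0$ as $\nu\to\infty$.

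Otherwise call $i$ *interior*, and let $\Omega_i\subset G$ be the component of $\operatorname{int}K$ containing $o_i$. These components are distinct, because the pieces diverge from one another.

On $\Omega_i$, the metric of $G$ converges locally uniformly to the hyperbolic metric of $\Omega_i$. Indeed, it is dominated by the latter. Moreover, any limit of universal coverings $\mathbb D\to G_\nu$ with centres converging in $\Omega_i$ is an open map into $K$, hence into $\Omega_i$. The Schwarz lemma gives the reverse inequality in the limit.

Consequently, for fixed $R'$ and large $\nu$, the set $\{d_i\le R'\}$ lies in a fixed compact subset of $\Omega_i$. On it, $|d_i-d_{\Omega_i}(o_i,\cdot)|\le C_\eta$, with $C_\eta$ independent of $R'$.

On $\Omega_i$ put $X_i=X$ if $X$ is nonconstant there. Otherwise let $X_i$ be $X$ plus a small positive multiple of $X_0$. Then $|X_i-T|\le\varepsilon$, and $dX_i=[a_i]$ for a spinor $a_i\not\equiv0$ by Lemma 3. Since $X_i$ is harmonic and uniformly continuous, the gradient estimate on inscribed discs and Lemma 6(a) give
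$$|a_i|\to0\quad\text{at infinity in the hyperbolic metric of }\Omega_i.\tag{4}$$

## 5. Cutting off an interior spinor

**Lemma 8.** *Let $a$ be a spinor on $\Omega=\Omega_i$ that satisfies (4). After passing to a subsequence independent of $a$ and $R$, there are numbers $\mu(R)\to0$ with the following property. For each large $R$ and all large $\nu$, some spinor $a^R$ on $G$ satisfies*
$$|a^R-\mathbf 1_{L_i}a|\le\mu(R)\,e^{-c|d_i-R|}\quad\text{on }G.$$

*Proof.* **Step 1: cutting off within $\Omega$.** Constants in this step may depend on $\Omega$ and $a$. By (F) and Lemma 6(a), $\tilde\Omega$ has finite topology and no cusps. So it is conformally the interior of a compact bordered Riemann surface.

Near each boundary circle take a conformal coordinate $\zeta=x+iy$, periodic in $x$, with $y>0$ small. There $r_\Omega:=d_\Omega(o_i,\cdot)=\log(1/y)+O(1)$. Represent $a$ by $A=a\,(\theta/d\zeta)^{1/2}$, which is periodic up to sign. Then $|a|\asymp y^{1/2}|A|$.

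Put $\delta=e^{-R}$ and $A_\delta(\zeta)=A(\zeta+i\delta)$. Let $m(y)$ be the supremum of $|a|$ at heights at most $3y$, so that $m(y)\to0$ as $y\to0$. Cauchy's estimate gives
$$y^{1/2}|A_\delta-A|\lesssim m(y)\,\delta/y\quad(y\ge\delta),\qquad y^{1/2}|A_\delta|\lesssim m(\delta)(y/\delta)^{1/2}\quad(y\le\delta).$$

Let $\chi$ be a fixed cutoff supported in these collars and equal to $1$ near the boundary. The form $(A_\delta-A)\bar\partial\chi$ is $O(\delta)$ and has fixed compact support. The bundle of half-forms extends to a slightly larger open surface. There the Cauchy–Green operator solves $\bar\partial v=(A_\delta-A)\bar\partial\chi$ with $v=O(\delta)$ up to the boundary.

Then $b=a+\chi(A_\delta-A)-v$ is a holomorphic half-form, bounded in the collar coordinates. Since $\sup_{y\ge\delta}m(y)(\delta/y)^{1/2}\to0$, it satisfies
$$|b-\mathbf 1_{\{r_\Omega\le R\}}a|\le\mu(R)e^{-|r_\Omega-R|/2},\qquad 0<\mu(R)\to0.\tag{5}$$

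**Step 2: bounded approximation.** We claim that every bounded holomorphic function $F$ on $V=\operatorname{int}\tilde K$ is a pointwise limit of holomorphic functions on $\tilde N$ that are uniformly bounded on $\tilde K$.

The Farrell–Rubel–Shields theorem [11] states that a bounded holomorphic function on the interior of a plane compact set with connected complement is a bounded pointwise limit of polynomials there. Cover $\tilde K$ by finitely many coordinate discs $D_l$, with a subordinate partition of unity $\chi_l$ near $\tilde K$. The theorem applies to $\tilde K\cap\overline D_l$ and gives polynomials $p_{l,n}\to F$ boundedly on $V\cap D_l$.

With $\mathcal C$ a Cauchy–Green operator, consider
$$\sum_l\chi_lp_{l,n}-\mathcal C\Big(\mathbf 1_V\sum_lp_{l,n}\bar\partial\chi_l\Big).$$
The argument of $\mathcal C$ tends to $0$ boundedly and pointwise, so the second term is continuous and tends to $0$ uniformly. These functions are therefore holomorphic on $V$, continuous and uniformly bounded on $\overline V$, and converge to $F$. Extend them continuously from $\overline V$ to $\tilde K$ with the same bound, and apply Mergelyan–Bishop. This proves the claim.

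**Step 3: passing to $G$.** Fix a point $z$ in a component $\Omega'$ of $\tilde\Omega$, and let $k_\nu$ be the half-form $k_z$ of $G_\nu$. By Lemma 6(b) and the maximum principle on large balls of $\Omega'$, the Green functions with pole $z$ converge to the Green function $g$ of $\Omega'$.

Along a subsequence, $k_\nu\to k$ on $\Omega'$, with $|k|^2\ge c|dg|e^{-g}$. By Hurwitz's theorem $k$ is zero-free. By Hopf's lemma it is bounded away from zero near the boundary, in the collar coordinates. Thus $F=b/k$ is a bounded holomorphic map $\Omega'\to\mathbb C^2$.

Extend $F$ by zero to $V$ and apply Step 2. After repeating terms of the approximating sequence, we may assume that its $\nu$th term $F_\nu$ is bounded on $\tilde U_\nu$, uniformly in $\nu$. Sum the half-forms $k_\nu F_\nu$ over the one or two components $\Omega'$, obtaining $b_\nu$. Then $b_\nu\to b$ locally uniformly over $\Omega$, and $|b_\nu|\le C(R)e^{-2cd_i}$ on $G$ for a suitable $c\le1/2$.

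Put $a^R=b_\nu^\natural/2$. Choose $R'>R$ so large that the last bound gives the desired estimate on $\{d_i\ge R'\}$. On $\{d_i\le R'\}$ the estimate follows for large $\nu$ from (5) and the convergence of the metrics, after enlarging $\mu$. The bounded difference between $d_i$ and $r_\Omega$ is harmless by (4). ∎

## 6. Placing the bubbles

**In the arms.** On the side $\vartheta=0$ of each arm, use the track $[R+3/\eta,\ell]$ with parameter $\eta$. Truncate infinite arms beyond the projection of $K\cap G$ to $\Sigma$.

For each finite strip $E$, choose one of its two arms and add the *control track* $[R,R+3/\eta]$ on the same side. It carries just two *control bubbles*, centred at $R+1/\eta$ and $R+2/\eta$, with increments
$$v_0+u_E\quad\text{and}\quad-v_0.$$
Here $v_0$ is a fixed vector of length $10\varepsilon/c_0$, and $u_E$ is a parameter with $|u_E|\le10\varepsilon$. The bubbles depend continuously on $u_E$. Control tracks satisfy (T3), (T4), and (T2) with $C\varepsilon$ in place of $C_T\eta$. All tracks in arms have *generation* $-1$, and we put $\eta_{-1}=\eta$.

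**In a half-plane.** Give each interval $I\subset\mathbb R$ the mass $\int_{I\times[0,\infty)}s^2dA$. Start with $Z_0=\emptyset$. The intervals of generation $m$ are the components $I$ of $\mathbb R\setminus Z_m$. Let $x_I$ bisect the mass of $I$, and add these points to $Z_m$ to obtain $Z_{m+1}$. The union of the sets $Z_m$ is dense. Define
$$h_m(x)=\log^+\frac1{\operatorname{dist}(x,Z_m)},\qquad p_m(x)=\max\{h_m(x),\,R-r(x,0)\}.$$

If $x\in I$ and $t\ge h_m(x)$, the box $(x-e^{-t},x+e^{-t})\times[t,t+1]$ lies over $I$. It has area at least $1$ and bounded diameter, so $s(x,t)^2\le C2^{-m}$. Together with (2) and (3), this gives
$$s(x,t)\le\eta_m^2\quad\text{for }t\ge p_m(x),\qquad\text{where }\eta_m=\min(\eta,C2^{-m/4}).\tag{6}$$

Let $y_*$ bound the heights of the points of $K\cap G$. Choose $m_*$ such that $h_{m_*}(x)\ge y_*$ at all points $(x,y)$ of $K\cap G$. For each interval $I$ of generation $m<m_*$, use the vertical track $\sigma_I$ over $x_I$, from height $p_m(x_I)$ to height $\max(p_m(x_I),y_*)$, with parameter $\eta_m$.

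This defines finitely many bubbles $b_j$, with centres $z_j\in\{r\ge R-2\}$. In all of $G$ there are at most $C\eta_m^{-8}$ tracks of generation at most $m$. Moreover, for each fixed $c>0$,
$$\sum_m\eta_m=o_\eta(1),\qquad\sum_m\eta_m^{-16}e^{-c/\eta_m}=o_\eta(1).\tag{7}$$

**Which sets are far.** By convexity of $\Sigma$, a track in an arm is far from every set whose projection to $\Sigma$ avoids the part $0<t<\ell$ of that arm. Every track in a half-plane is far from the complement of the open half-plane.

Within a half-plane, put $\kappa=\log^+(1/|x-x_I|)$. Then
$$d\big((x_I,t),(x,t')\big)\ge t+t'-2\min(t,t',\kappa)-3.\tag{8}$$
For paths inside the half-plane this follows from the distance formula
$$\cosh d=\cosh(t-t')+\cosh t\,\cosh t'\,(\cosh(x-x_I)-1).$$
Paths that leave it have length at least $t+t'$.

By (8), the segment $\{x\}\times[0,y]$ is far from $\sigma_I$ whenever $\min(y,\kappa)\le p_m(x_I)$. This always holds when $x\notin I$.

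**Lemma 9.** *For each fixed $c>0$ we have $\sum_{j\ne k}e^{-cd(z_j,z_k)}=o_\eta(1)$. For small $\eta$,*
$$\sum_j|b_j|\le Ce^{-c(R-r)^+}.\tag{9}$$

*Proof.* Let $\sigma$ have generation $m$. Every other track of generation at most $m$ is far from $\sigma$. By (1), the pairs of centres on $\sigma$ and on such a track contribute at most $Ce^{-c/(3\eta_m)}$. Pairs on $\sigma$ itself are covered by (T4). Now sum using (7).

Given $w$, let $z_k$ be a nearest centre. Then $d(z_j,z_k)\le2d(z_j,w)$ for all $j$. So for each fixed $c$ and small $\eta$ we have $\sum_je^{-cd(z_j,w)}\le2$. Since also $d(z_j,w)\ge R-2-r(w)$, splitting the exponent in Lemma 7 gives (9). ∎

**Paths of integration.** Let $w$ be a point of $K\cap G$, or the far endpoint of the side $\vartheta=0$ of a finite arm. Let $\bar w$ be its projection to $\Sigma$. Join the appropriate base point $o_{i,\nu}$ to $w$ by a path $\gamma_w$ with three parts, some possibly trivial:

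1. a path of length at most $C_\eta$ in $P_i$;
2. an initial segment of the side $\vartheta=0$ of an arm, followed by part of a cross-section, ending at $\bar w$;
3. the vertical segment from $\bar w$ to $w$.

Define the *level* along these parts to be $0$, $t$ and $r(\bar w)+y$, respectively. Let $w'$ be the first point of level $R$, or $w'=w$ if there is none.

**Lemma 10.** *The sum $\alpha$ of the forms $[b_j]$, excluding the control bubbles, satisfies*
$$\int_{\gamma_w}\alpha=T(w)-T(w')+o_\eta(1)+o_R(1).$$

*Proof.* Part 1 contributes $o_R(1)$ by (9). On any test path, all tracks from which it is far contribute $o_\eta(1)$ in total, by (T3) and (7).

On part 2, only the track of the same arm remains. Apply (T1) and (T2), and note that $T$ changes by at most $C_T\eta$ along $[R,R+3/\eta]$. Up to $o_\eta(1)$, this part contributes $T(\bar w)-T(w')$ if $r(\bar w)\ge R$, and $0$ otherwise.

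On part 3, write $w=(x,y)$. The track of the arm containing $\bar w$, if any, contributes at most $C_T\eta$ by (T2). In generation $m\ge0$, only the interval $I$ containing $x$, if any, remains. Put $y_1=\min(y,\kappa)$, with $\kappa$ as in (8).

*Claim.* Up to $C_T\eta_m$, the integral of $\alpha_{\sigma_I}$ over part 3 equals the increment of $T(x_I,\cdot)$ over $[p_m(x_I),y_1]$. Increments over empty intervals are understood to be zero.

If $y_1\le p_m(x_I)$, this is (T3). Otherwise split the segment at the heights $p_m(x_I)$ and $y_1$. By (T2) and (8), the lower and upper portions contribute at most $C_T\eta_m$. Since $\alpha_{\sigma_I}$ is closed, the middle portion can be replaced by the corresponding part of $\sigma_I$ and two horizontal segments. These have length at most $|x-x_I|\cosh y_1\le1$. Now (T1) and (T2) prove the claim.

Next, the numbers $\min(p_m(x),y_1)$ and $\min(p_m(x_I),y_1)$ differ by at most $1$. This is trivial if $\kappa=0$. Otherwise $|x-x_I|<1$, so $r(x,0)$ and $r(x_I,0)$ differ by at most $1$. Also, the function $\max(\operatorname{dist}(\cdot,Z_m),|x-x_I|)$ changes by at most a factor $2$ between $x$ and $x_I$.

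By (6) and Lemma 6(a), the increment in the claim therefore differs by at most $C_T\eta_m^2$ from the increment of $T(x,\cdot)$ over $[p_m(x),y_1]$. Since $p_{m+1}(x)=\max(p_m(x),\kappa)$, the latter increment is
$$T\big(x,\min(y,p_{m+1}(x))\big)-T\big(x,\min(y,p_m(x))\big).$$
This expression is zero if $x\in Z_m$, when no interval of generation $m$ contains $x$.

Summing over $m$ telescopes. By (7), part 3 contributes $T(w)-T(x,\min(y,p_0(x)))+o_\eta(1)$. The point $(x,\min(y,p_0(x)))$ is $\bar w$ if $r(\bar w)\ge R$, and is $w'$ otherwise. Adding the three parts proves the lemma. ∎

## 7. Proof of Proposition 5

Put $a^*=\sum\mathbf 1_{L_i}a_i$, summed over the interior indices. Fix loops $\Gamma_1,\dots,\Gamma_n$ that form bases of the spaces $H_1(\Omega_i;\mathbb R)$. For large $R$ they lie in $\bigcup L_i$.

Spinors defined on all of $N$ satisfy (4). So apply Lemma 4 on each $\Omega_i$, and then Lemma 8 with one large radius, fixed independently of $R$. For large $\nu$ we obtain spinors $\beta_\tau$ on $G$, linear in $\tau\in(\mathbb R^3)^n$, such that
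$$|\beta_\tau|\le C_\eta|\tau|e^{-cr},\qquad\Big|\Big(2\int_{\Gamma_l}[a^*,\beta_\tau]\Big)_l-\tau\Big|\le\frac{|\tau|}4.\tag{10}$$

Let $\tau_0\in(0,1]$. For $|\tau|\le\tau_0$ and $u=(u_E)$, define the spinor
$$S=\sum_ia_i^R+\beta_\tau+\sum_jb_j.$$
It depends continuously on $(\tau,u)$, and all estimates below are uniform in these parameters.

**Cross terms.** Since the pieces diverge from one another, Lemma 8 gives
$$\Big|\sum_i a_i^R-a^*\Big|\le o_R(1)e^{-c|r-R|}.$$
By (4) and (9), the product $|a^*|\sum|b_j|$ satisfies the same bound, with a smaller $c$. Also $|a^*|\le C_\eta$. Expanding the quadratic form gives
$$\Big|[S]-[a^*]-\sum_j[b_j]\Big|\le C\sum_{j\ne k}|b_j||b_k|+o_R(1)e^{-c|r-R|}+C_\eta\tau_0e^{-cr}.$$

By (1) and Lemma 9, the first term on the right has integral $o_\eta(1)$ over any test path, and $o_R(1)$ over part 1 of $\gamma_w$. By (2), the two exponentials have integrals at most $C_\eta$ over $\gamma_w$.

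**The main terms.** Up to the point $w'$, the path $\gamma_w$ lies in $L_i$. After $w'$, it meets $\{r\le R\}$ in a set of length at most $3$, on which $|a^*|=o_R(1)$ by (2) and (4). Since $|X_i-T|\le\varepsilon$,
$$\Big|\int_{\gamma_w}[a^*]-T(w')+T(o_{i,\nu})\Big|\le2\varepsilon+o_R(1).$$
This also holds for non-interior $i$, since then $a^*=0$ on $L_i$ and $L_i$ shrinks in the background metric.

Let $B(\gamma_w)$ be the integral over $\gamma_w$ of the forms of the control bubbles in the arm used by $\gamma_w$, or $0$ if there are none. Then $|B(\gamma_w)|\le C\varepsilon$ for large $R$, by (1). The other control bubbles contribute $o_\eta(1)+o_R(1)$, by (T3), (7) and (9). With Lemma 10 we conclude that
$$\Big|T(o_{i,\nu})+\int_{\gamma_w}[S]-T(w)-B(\gamma_w)\Big|\le2\varepsilon+o_\eta(1)+C_\eta\tau_0+o_R(1).\tag{11}$$

Let $\Pi(\tau,u)$ be the vector of periods of $[S]$ on the loops $\Gamma_l$. On these loops $S=a^*+\beta_\tau+o_R(1)$, and $[a^*]$ has zero periods. So (10) gives
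$$|\Pi-\tau|\le\tau_0/4+C_\eta\tau_0^2+o_R(1).\tag{12}$$

Choose $\eta$, then $\tau_0$, then $R$, and then $\nu$, so that the right side of (11) is at most $3\varepsilon$ and that of (12) is at most $\tau_0$.

**Closing the periods.** For a finite strip $E$, the midpoint of its side $\vartheta=0$ is reached by two of our paths, $\gamma^+$ and $\gamma^-$, one through each arm. Let $o^\pm$ be their base points, and let $\gamma^+$ be the one containing the control track. Then $B(\gamma^-)=0$. By (T3) and (9), $B(\gamma^+)=u_E+o_\eta(1)+o_R(1)$, and we may assume that our choices make this error at most $\varepsilon$.

By (11), the mismatch
$$D_E=T(o^+)+\int_{\gamma^+}[S]-T(o^-)-\int_{\gamma^-}[S]$$
satisfies $|D_E-u_E|\le7\varepsilon$. Therefore
$$(\tau,u)\longmapsto\big(\tau-\Pi,\ (u_E-D_E)_E\big)$$
is a continuous self-map of the product of the balls $|\tau|\le\tau_0$ and $|u_E|\le10\varepsilon$. By Brouwer's theorem there are parameters for which $\Pi=0$ and every $D_E=0$.

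For these parameters, $[S]$ is exact near each piece. Indeed, an interior piece lies in $\Omega_i$, where all periods vanish. Any other piece lies in a simply connected subset of $G$, by (F).

Take the primitive on $P_i$ with value $T(o_{i,\nu})$ at $o_{i,\nu}$, and extend it along the arms. Since $D_E=0$, these primitives agree in the middle of every finite strip. They define a primitive on $\Sigma$, which extends over the half-planes to a primitive $Y$ on $G$. For $w\in K\cap G$, (11) gives
$$|Y(w)-X(w)|\le3\varepsilon+|B(\gamma_w)|+|T(w)-X(w)|\le C\varepsilon,$$
with $C$ independent of $T$ and $\varepsilon$. This proves Proposition 5, and with it Theorem 1. ∎
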